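\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathrsfs,amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{step}{Step}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sQ}{\mathscr{Q}}
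\newcommand{\sL}{\mathcal{L}}

\begin{document}
\title[Effective generation via Hilbert polynomials]{Effective generation of
direct images\\ via Hilbert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pluricanonical bundles, Fujita's conjecture, log canonical pairs,
Hilbert polynomials}
\subjclass[2020]{Primary 14C20; Secondary 14F17, 14E30}

\begin{abstract}
  We give a short proof of the two theorems of Dutta and Murayama on generic
  generation of direct images of log pluricanonical bundles. Both follow from
  one statement with a better bound. By comparing Hilbert polynomials, we pass
  from the pluricanonical case to the canonical case, which we then settle by
  the method of Angehrn and Siu at a general point. Neither Seshadri constants
  nor weak positivity is used. The argument also shows that the vanishing
  theorem of Popa and Schnell for these direct images holds for every ample
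  line bundle, globally generated or not.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over the field of complex numbers.

The following conjecture of Popa and Schnell extends Fujita's freeness
conjecture to morphisms.
\begin{conjecture}[{\cite[Conjecture 1.3]{PS14}}]\label{conj:ps}
  If $f\colon Y\to X$ is a morphism between smooth projective varieties,
  $n=\dim X$, and $\sL$ is an ample line bundle on $X$, then
  $f_*\omega_Y^{\otimes k}\otimes\sL^{\otimes\ell}$ is globally generated
  whenever $k\ge1$ and $\ell\ge k(n+1)$.
\end{conjecture}
They proved it, also for log canonical pairs, when $\sL$ is ample and globally
generated. For arbitrary ample $\sL$ and klt pairs, effective bounds for
generation on a dense open set are due to de Cataldo \cite{dC98} when $k=1$,
and to Dutta \cite{Dut20}, Deng \cite{Den21}, and Iwai \cite{Iwa20} in general.
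Dutta and Murayama \cite{DM19} obtained such bounds for log canonical pairs.
Later, Fujino \cite[Theorem 1.9]{Fuj19} proved a related statement for
reflexive hulls of relative pluricanonical direct images on a smooth base,
using his theory of mixed-$\omega$-sheaves. A proof of Fujita's conjecture
itself was recently announced in \cite{OAI26}; we make no use of it.

Our purpose is to give a short proof of the following result, which contains
both main theorems of \cite{DM19}.
\begin{alphtheorem}\label{thm:main}
  Let $(Y,\Delta)$ be a projective log canonical $\RR$-pair, let $k\ge1$ be an
  integer, and let $P\sim_\RR k(K_Y+\Delta)$ be a Cartier divisor. Let
  $f\colon Y\to X$ be a morphism onto a projective variety of dimension $n$,
  and let $\sL$ be a big and nef line bundle on $X$. Then there is a dense open
  subset of $X$ on which
  \[
    f_*\cO_Y(P)\otimes\sL^{\otimes\ell}
  \]
  is generated by global sections for all integers
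  $\ell\ge k(n+1)+\frac{n^2-n}{2}$.
\end{alphtheorem}

\begin{remark}[Comparison of bounds]
  Theorem A of \cite{DM19} has the same hypotheses and requires
  $\ell\ge k(n^2+1)$. This bound exceeds ours by $(k-\frac12)(n^2-n)\ge0$.
  Theorem B of \cite{DM19} assumes in addition that $f$ is a fibration, $X$ is
  smooth, and $\sL$ is ample. It requires $\ell\ge k(n+1)+n^2-n$ in general,
  and $\ell>k(n+1)+\frac{n^2-n}{2}$ for klt $\QQ$-pairs. All three statements
  are therefore special cases of Theorem \ref{thm:main}. For klt $\QQ$-pairs,
  with $X$ smooth and $\sL$ ample, our bound is the one that Iwai obtained
  analytically \cite[Theorem 1.5]{Iwa20}.
\end{remark}

The proof divides into two independent statements.

\subsection*{Generation of adjoint sheaves}
By a \textsl{boundary} on a smooth variety we mean an $\RR$-divisor with simple
normal crossings support and coefficients in $[0,1]$.
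\begin{definition}\label{def:adjoint}
  A coherent sheaf on a projective variety $X$ is \textsl{adjoint} if it is
  zero or isomorphic to $g_*\cO_W(N)$, where $g\colon W\to X$ is a surjective
  morphism from a smooth projective variety and $N$ is a Cartier divisor with
  \[
    N\sim_\RR K_W+B+g^*H
  \]
  for a boundary $B$ on $W$ and an ample $\QQ$-divisor $H$ on $X$.
\end{definition}
The first statement is essentially the case $k=1$ of Theorem \ref{thm:main}.
\begin{alphtheorem}\label{thm:gen}
  Let $\sG$ be an adjoint sheaf and $\sL$ a big and nef line bundle on a
  projective variety $X$ of dimension $n$. Then $\sG\otimes\sL^{\otimes c}$ is
  generically generated by global sections for every integer
  $c\ge\frac{n(n+1)}{2}$.
\end{alphtheorem}

\subsection*{Reduction to adjoint sheaves}
The second statement accounts for the dependence on $k$.
\begin{alphtheorem}\label{thm:red}
  In the situation of Theorem \ref{thm:main}, the sheaf
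  \[
    f_*\cO_Y(P)\otimes\sL^{\otimes(k(n+1)-n)}
  \]
  has an adjoint subsheaf that coincides with it on a dense open set. If $\sL$
  is ample, then it is itself adjoint.
\end{alphtheorem}

\begin{remark}[Comments on the proofs]
  The idea behind Theorem \ref{thm:red} is as follows. For any $n+2$
  consecutive integers $\ell>(k-1)(n+1)$, all sections of the sheaves
  $f_*\cO_Y(P)\otimes\sL^{\otimes\ell}$ come from a single subsheaf of
  $f_*\cO_Y(P)$ that has no higher cohomology in these degrees. Neighboring
  ranges overlap in $n+1$ integers, so all these subsheaves have the same
  Hilbert polynomial. The first of them therefore contains the sections in
  every higher degree as well.

  This comparison is the only step that we believe to be new. It replaces both
  reductions to $k=1$ in \cite{DM19}. One of those is an argument with a
  minimal twist. The other rests on weak positivity, proved with Viehweg's
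  fiber products and Grothendieck duality, and on the cone and base point free
  theorems. Theorem \ref{thm:gen} replaces the extension theorem of
  \cite{DM19}, together with the Ein--K\"uchle--Lazarsfeld bound on Seshadri
  constants and the results of Birkar and K\"uronya on augmented base loci.
  Beyond resolution of singularities and textbook facts, we quote only the
  Koll\'ar-type vanishing theorem of Ambro and Fujino (Theorem \ref{thm:van}).

  The remaining ingredients are known, and we prove them in the form we need.
  Putting $\frac{k-1}{k}$ times a pluricanonical divisor into the boundary, and
  rounding without losing sections, is taken from
  \cite[proof of Theorem 1.7]{PS14} and goes back to Viehweg \cite{Vie83}.
  Counting zeros of a Hilbert polynomial is familiar from the rationality
  theorem \cite[\S3.4]{KM98} and from \cite{Kol93}. Theorem \ref{thm:gen} is
  proved by the method of Angehrn and Siu \cite{AS95} (see also
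  \cite[\S6]{Kol97}), which was applied to direct images in
  \cite{Dut20,Iwa20}. Since we may move the point, the limiting argument in
  that method is not needed.
\end{remark}

\begin{remark}[Effective vanishing]
  Theorem \ref{thm:red} immediately gives a sharp vanishing theorem for ample
  $\sL$; see Theorem \ref{thm:effvan}.
\end{remark}

\begin{remark}[Scope]
  We do not reprove the auxiliary Theorems C--E of \cite{DM19}, which our
  argument bypasses. Nor do we address the supplements in
  \cite[Remarks 5.1 and 5.2]{DM19}, which describe the open set and refine the
  bounds in low dimensions.
\end{remark}

\section{Definitions and Preliminary Results}
Varieties are integral, and log resolutions are projective. The base $X$ need
not be normal, so a $\QQ$-divisor on $X$ always means a rational multiple of a
Cartier divisor. We write $\Nlc(Y,\Theta)$ for the closed set of points at
which a pair $(Y,\Theta)$ is not log canonical.
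\begin{notation}\label{notn:Z}
  Given a big and nef line bundle $\sL=\cO_X(L)$, we put
  $\sF(j)\coloneqq\sF\otimes\sL^{\otimes j}$. Using Kodaira's lemma
  \cite[Corollary 2.2.7]{Laz04}, we fix an effective $\QQ$-divisor $Z$ on $X$
  such that $L-Z$ is ample. If $\sL$ is ample, we take $Z=0$.
\end{notation}

\subsection{Vanishing}
In the language of Definition \ref{def:adjoint}, the result we quote reads as
follows.
\begin{theorem}[{\cite[Theorem 3.2]{Amb03}, \cite[Theorem 6.3(ii)]{Fuj11}}]
  \label{thm:van}
  If $\sG$ is an adjoint sheaf on a projective variety $X$, then
  $H^i(X,\sG)=0$ for all $i>0$.
\end{theorem}
If $\sG$ is adjoint and $j\ge0$, then $\sG(j)$ is adjoint, because $H+jL$ is
ample. Hence
\begin{equation}\label{eq:chi}
  h^0\bigl(X,\sG(j)\bigr)=\chi\bigl(X,\sG(j)\bigr)\qquad\text{for all }j\ge0.
\end{equation}
The right-hand side is a polynomial in $j$ of degree at most $\dim X$
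\cite[Theorem 1.1.24]{Laz04}.

\subsection{Rounding}
For a real number $\gamma$, put $\rho(\gamma)\coloneqq\lceil\gamma\rceil-1$ if
$\gamma>0$, and $\rho(\gamma)\coloneqq\lfloor\gamma\rfloor$ if $\gamma\le0$.
Then $\gamma-\rho(\gamma)\in[0,1]$, and $\rho(\gamma)$ is negative exactly when
$\gamma$ is. For every integer $m\ge0$, we have
\begin{equation}\label{eq:rho}
  \rho(\gamma)\le m\iff\gamma\le m+1.
\end{equation}
We apply $\rho$ to $\RR$-divisors coefficientwise. The ideal in the next lemma
is the maximal non-lc ideal of \cite{FST11}, though we will not need its
independence of the resolution.
\begin{lemma}\label{lem:round}
  Let $f\colon Y\to X$ be a surjective morphism of projective varieties with
  $Y$ smooth. Let $N\sim_\RR K_Y+\Theta+f^*H$ be a Cartier divisor, where
  $\Theta$ is an effective $\RR$-divisor and $H$ is an ample $\QQ$-divisor. Let
  $\mu\colon Y'\to Y$ be a log resolution of $(Y,\Theta)$, and write
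  $K_{Y'}+\Gamma=\mu^*(K_Y+\Theta)$. Then
  \[
    \cJ\coloneqq\mu_*\cO_{Y'}\bigl(-\rho(\Gamma)\bigr)
  \]
  is an ideal sheaf with zero set $\Nlc(Y,\Theta)$, and
  $f_*\bigl(\cJ\otimes\cO_Y(N)\bigr)$ is adjoint.
\end{lemma}
\begin{proof}
  Since $\Theta\ge0$, the negative part of $\rho(\Gamma)$ is $\mu$-exceptional.
  So $\cJ$ consists of the regular functions whose pullbacks vanish on the
  positive part of $\rho(\Gamma)$, counted with multiplicities. By
  \eqref{eq:rho}, the components of this positive part are the components of
  $\Gamma$ with coefficient greater than $1$. This gives the first assertion.
  The second follows from the projection formula, since $\Gamma-\rho(\Gamma)$
  is a boundary and
  \[
    \mu^*N-\rho(\Gamma)\sim_\RR
    K_{Y'}+\bigl(\Gamma-\rho(\Gamma)\bigr)+(f\circ\mu)^*H.\qedhere
  \]
\end{proof}

\section{Generation of Adjoint Sheaves}
We first construct a divisor on the base whose non-log canonical locus has an
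isolated point. This is the Angehrn--Siu construction, with the point chosen
anew at each stage.
\begin{lemma}\label{lem:cut}
  Let $X$ be a projective variety of dimension $n\ge1$, and let $U\subseteq X$
  be a smooth dense open set. Let $A$ be an ample $\QQ$-divisor such that
  $A^{\dim V}\cdot V>1$ for every positive-dimensional closed subvariety $V$
  meeting $U$. Then there is an effective $\QQ$-divisor $D\sim_\QQ tA$, with
  $t\le\frac{n(n+1)}{2}$ rational, such that $\Nlc(U,D)$ has an isolated point.
\end{lemma}
\begin{proof}
  Let $V$ be such a subvariety, of dimension $d$, and let $y\in V\cap U$ be a
  smooth point of $V$. For large and divisible $r$, we have
  \[
    h^0\bigl(V,\cO_V(rdA)\bigr)=(A^d\cdot V)\frac{(rd)^d}{d!}+O(r^{d-1})
    >\binom{rd+d}{d}.
  \]
  Hence there is a section
  \begin{equation}\label{eq:sigma}
    0\ne\sigma\in H^0\bigl(V,\cO_V(rdA)\bigr)\qquad\text{with}\qquad
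    \operatorname{ord}_y\sigma\ge rd+1.
  \end{equation}
  For $V=X$, the divisor $D=\frac1r\dv(\sigma)\sim_\QQ nA$ has multiplicity
  greater than $n$ at $y$, so $\Nlc(U,D)$ is a nonempty proper closed subset of
  $U$. The lemma then follows, with $t\le n+(n-1)+\dots+1$, by repeated use of
  the next claim.

  \smallskip
  \emph{If $\Nlc(U,D)$ has an irreducible component of dimension $d\ge1$, then
  there are a rational number $\lambda\in(0,1)$ and an effective $\QQ$-divisor
  $D_1\sim_\QQ dA$ such that $\Nlc(U,\lambda D+D_1)$ has an irreducible
  component of dimension less than $d$.}
  \smallskip

  Let $V\subseteq X$ be the closure of the given component, and let $\lambda<1$
  be the log canonical threshold of $D$ at the generic point of $V$. On a log
  resolution $\pi\colon U'\to U$ of $(U,D)$, write
  $K_{U'}+\Gamma=\pi^*(K_U+\lambda D)$. Some component $E$ of $\Gamma$ has
  coefficient $1$ and satisfies $\pi(E)\supseteq V\cap U$. As $\lambda<1$, we
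  also have $\pi(E)\subseteq\Nlc(U,D)$, and so $\pi(E)=V\cap U$. Let $e\in E$
  be a general point, and put $y=\pi(e)$. Then $\Gamma=E$ near $e$, the map
  $E\to V$ is smooth at $e$, and $y$ is a smooth point of $V$ lying on no other
  component of $\Nlc(U,D)$.

  Take $\sigma$ as in \eqref{eq:sigma}, with $r$ so large that
  $\cI_V\otimes\cO_X(rdA)$ is globally generated and has vanishing $H^1$. Then
  $\sigma$ lifts to $X$, and its lifts have no common zero outside $V$. Let
  $rD_1$ be the divisor of a general lift. The pair $(U,\lambda D+D_1)$ is log
  canonical outside $\Nlc(U,D)$, by Bertini's theorem on $U'$. It is also log
  canonical at the generic point of $V$, since $V\not\subseteq\Supp D_1$. It
  therefore suffices to show that it is not log canonical at $y$.

  Choose coordinates $u,z_1,\dots,z_{n-1}$ centered at $e$ such that
  $E=\{u=0\}$ and $z_1|_E,\dots,z_d|_E$ are pulled back from coordinates on $V$
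  centered at $y$. By \eqref{eq:sigma}, a local equation $\varphi$ of
  $r\pi^*D_1$ lies in the ideal $(u)+(z_1,\dots,z_d)^{rd+1}$. Let $v$ be the
  monomial valuation with weight $rd+1$ on $u$, weight $1$ on $z_1,\dots,z_d$,
  and weight $0$ on the other coordinates. Then $v(\varphi)\ge rd+1$, so the
  log discrepancy of $v$ with respect to $(U',\Gamma+\pi^*D_1)$ is
  \[
    (rd+1+d)-(rd+1)-\frac{v(\varphi)}{r}\le-\frac1r<0.
  \]
  The center of $v$ contains $e$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
  We may assume that $n\ge1$ and that $\sG=g_*\cO_W(N)$, with $B$ and $H$ as in
  Definition \ref{def:adjoint}. By generic smoothness and by cohomology and
  base change, there is a smooth dense open set
  $U\subseteq X\smallsetminus\Supp Z$ such that
  \begin{enumerate}[label=$(\alph*)$]
    \item\label{it:smooth} $W$ and all intersections of components of $B$ are
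      smooth (possibly empty) over $U$; and
    \item\label{it:bc} the map
      $\sG\otimes\kappa(x)\to H^0\bigl(W_x,\cO_W(N)|_{W_x}\bigr)$ is bijective
      for every closed point $x\in U$.
  \end{enumerate}
  Put $A\coloneqq L+\frac{1}{c+1}H$. If a closed subvariety $V$ of dimension
  $d\ge1$ meets $U$, then $V\not\subseteq\Supp Z$, so $\sL|_V$ is big and nef.
  Thus $A^d\cdot V>L^d\cdot V\ge1$. Lemma \ref{lem:cut} gives an effective
  $D\sim_\QQ tA$ with $t\le c$, and an isolated point $x$ of $\Nlc(U,D)$. We
  have
  \[
    N+cg^*L\sim_\RR K_W+(B+g^*D)+g^*\Bigl((c-t)A+\frac{1}{c+1}H\Bigr).
  \]
  Lemma \ref{lem:round} now provides an ideal $\cJ$ with zero set
  $\Nlc(W,B+g^*D)$ such that
  \[
    \sG'\coloneqq g_*\bigl(\cJ\otimes\cO_W(N+cg^*L)\bigr)\subseteq\sG(c)
  \]
  is adjoint.

  Over $U$, the zero set of $\cJ$ is $g^{-1}(\Nlc(U,D))$. To see this, take a
  log resolution $\pi\colon U'\to U$ of $(U,D)$ and write
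  $K_{U'}+\Gamma=\pi^*(K_U+D)$. By \ref{it:smooth}, the variety $W\times_XU'$
  is a log resolution of $(W,B+g^*D)$ over $U$. The crepant pullback of
  $B+g^*D$ to it is the sum of the pullbacks of $B$ and of $\Gamma$. These have
  no common component, and they have the same coefficients as $B$ and $\Gamma$.
  Coefficients greater than $1$ thus occur exactly over those of $\Gamma$.

  It follows that $\sG'=\sG(c)$ on a punctured neighborhood of $x$. Hence the
  stalk at $x$ of $\sQ\coloneqq\sG(c)/\sG'$, viewed as a skyscraper sheaf, is a
  direct summand of $\sQ$. It also follows that local sections of $\sG'$ vanish
  on the reduced fiber $W_x$, so $\sQ\otimes\kappa(x)=\sG(c)\otimes\kappa(x)$
  by \ref{it:bc}. Finally, $H^1(X,\sG')=0$ by Theorem \ref{thm:van}. Both maps
  in
  \[
    H^0\bigl(X,\sG(c)\bigr)\longrightarrow H^0(X,\sQ)\longrightarrow
    \sG(c)\otimes\kappa(x)
  \]
  are therefore surjective. By Nakayama's lemma, $\sG(c)$ is generated by
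  global sections near $x$.
\end{proof}

\section{Reduction to Adjoint Sheaves}
We now turn to Theorem \ref{thm:red}. Set
\[
  \sF\coloneqq f_*\cO_Y(P),\qquad q\coloneqq\frac{k-1}{k},\qquad
  a_0\coloneqq k(n+1)-n=(k-1)(n+1)+1.
\]
\begin{proof}[Proof of Theorem \ref{thm:red}]
  We will find a subsheaf $\sG\subseteq\sF$ that equals $\sF$ outside $\Supp Z$
  and for which $\sG(a_0)$ is adjoint. This gives both assertions, as $Z=0$
  when $\sL$ is ample.

  \begin{step}\label{step:res}
    We may assume that $Y$ is smooth, that $\Delta+f^*Z$ is a boundary, and
    that $H\coloneqq\frac12\bigl(\frac1kL-Z\bigr)$ is ample.
  \end{step}
  Let $\pi\colon Y'\to Y$ be a log resolution of $(Y,\Delta+f^*Z)$, and write
  $K_{Y'}+\Delta_1=\pi^*(K_Y+\Delta)$. As $(Y,\Delta)$ is log canonical, the
  divisor $-\rho(\Delta_1)$ is effective and $\pi$-exceptional. Let $S$ be the
  sum of those components of $\pi^*f^*Z$ that have coefficient $1$ in
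  $\Delta_1$, and put
  \[
    \Delta'\coloneqq\Delta_1-\rho(\Delta_1)-\frac1kS,\qquad
    P'\coloneqq\pi^*P-k\rho(\Delta_1)-S\sim_\RR k(K_{Y'}+\Delta').
  \]
  Then $\pi_*\cO_{Y'}(P')\subseteq\cO_Y(P)$, with equality outside
  $f^{-1}(\Supp Z)$. So we may replace $(Y,\Delta,P)$ by $(Y',\Delta',P')$. The
  divisor $\Delta'$ is a boundary in which every component of $\pi^*f^*Z$ has
  coefficient less than $1$. It remains to replace $Z$ by $\varepsilon Z$ for a
  small rational $\varepsilon>0$, noting that
  $\frac1kL-\varepsilon Z=(\frac1k-\varepsilon)L+\varepsilon(L-Z)$ is ample.

  \begin{step}\label{step:window}
    For every integer $a\ge a_0$, there is a subsheaf $\sG_a\subseteq\sF$ such
    that $\sG_a(a)$ is adjoint and
    \begin{equation}\label{eq:window}
      H^0\bigl(X,\sG_a(\ell)\bigr)=H^0\bigl(X,\sF(\ell)\bigr)
      \qquad\text{for }a\le\ell\le a+n+1.
    \end{equation}
  \end{step}
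  In this step, $\ell$ runs over these $n+2$ integers. If all the spaces
  $H^0(X,\sF(\ell))$ are zero, take $\sG_a=0$. Otherwise, consider the
  $\QQ$-divisors
  \[
    M\coloneqq qP+f^*(aL-Z-H),\qquad A_\ell\coloneqq(a-q\ell)L-Z-H.
  \]
  Each $A_\ell=(a-q\ell-\frac1k)L+H$ is ample, because
  \[
    a-q\ell\ge a-q(a+n+1)=\frac{a-(k-1)(n+1)}{k}\ge\frac1k.
  \]
  Fix a positive multiple $r$ of $k$ such that $rZ$ and $rH$ are Cartier and
  every $rA_\ell$ is very ample. For each nonzero section
  $s\in H^0(X,\sF(\ell))=H^0(Y,\cO_Y(P+\ell f^*L))$, we have
  \begin{equation}\label{eq:subsystem}
    rq\dv(s)+f^*\lvert rA_\ell\rvert\subseteq\lvert rM\rvert.
  \end{equation}
  In particular, $\lvert rM\rvert$ is nonempty. Let $\mu\colon Y'\to Y$ be a
  common log resolution of $\lvert rM\rvert$ and $(Y,\Delta+f^*Z)$. For a
  general $D\in\lvert rM\rvert$, write $\mu^*D=E+T$, where $E$ is the fixed
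  part of $\mu^*\lvert rM\rvert$ and $T$ is a general member of a free linear
  system. Since $\lvert rA_\ell\rvert$ is free, \eqref{eq:subsystem} gives
  \begin{equation}\label{eq:fixed}
    \frac1rE\le q\,\mu^*\dv(s)\le\mu^*\dv(s).
  \end{equation}

  Put $\Theta\coloneqq\Delta+f^*Z+\frac1rD$. By Bertini's theorem, $\mu$ is a
  log resolution of $(Y,\Theta)$. From $P\sim_\RR K_Y+\Delta+qP$ we obtain
  \[
    P+af^*L\sim_\RR K_Y+\Theta+f^*H.
  \]
  Let $\Gamma$ and $\cJ$ be as in Lemma \ref{lem:round}, and set
  $\sG_a\coloneqq f_*(\cJ\otimes\cO_Y(P))$. By that lemma, $\sG_a(a)$ is
  adjoint. To check \eqref{eq:window}, write
  \[
    \Gamma=C+\frac1rT+\frac1rE,\qquad\text{where}\qquad
    K_{Y'}+C=\mu^*(K_Y+\Delta+f^*Z).
  \]
  The coefficients of $C+\frac1rT$ are at most $1$, because $(Y,\Delta+f^*Z)$
  is log canonical and $T$ is reduced and has no component in common with $C$.
  By \eqref{eq:rho} and \eqref{eq:fixed}, we get
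  $\rho(\Gamma)\le\mu^*\dv(s)$. This says that $s$ is a section of
  $\sG_a(\ell)$, as required.

  \begin{step}\label{step:poly}
    The subsheaf $\sG_{a_0}$ equals $\sF$ outside $\Supp Z$.
  \end{step}
  Let $p_a(\ell)\coloneqq\chi(X,\sG_a(\ell))$. This is a polynomial of degree
  at most $n$, and by \eqref{eq:chi} it equals $h^0(X,\sG_a(\ell))$ for
  $\ell\ge a$. By \eqref{eq:window}, the polynomials $p_a$ and $p_{a+1}$ agree
  at the $n+1$ integers $a+1,\dots,a+n+1$. Hence $p_a$ does not depend on $a$.
  For every $\ell\ge a_0$, we conclude that
  \[
    h^0\bigl(X,\sG_{a_0}(\ell)\bigr)=p_{a_0}(\ell)=p_\ell(\ell)
    =h^0\bigl(X,\sF(\ell)\bigr).
  \]
  So every global section of $\sF(\ell)$ lies in $\sG_{a_0}(\ell)$. For large
  and divisible $\ell$, the sheaf $\sF\otimes\cO_X(\ell(L-Z))$ is globally
  generated, and hence $\sF(\ell)$ is generated by global sections outside
  $\Supp Z$. Thus $\sG_{a_0}=\sF$ there.
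\end{proof}

\section{Generic Generation for Pluricanonical Sheaves}
We keep the notation $\sF=f_*\cO_Y(P)$ and $a_0=k(n+1)-n$.

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:red}, there is an adjoint subsheaf of $\sF(a_0)$ that
coincides with $\sF(a_0)$ on a dense open set. Applying Theorem \ref{thm:gen}
to this subsheaf, we see that $\sF(\ell)$ is generated by global sections on a
dense open set $U_\ell$ whenever
\[
  \ell\ge\ell_0\coloneqq a_0+\frac{n(n+1)}{2}=k(n+1)+\frac{n^2-n}{2}.
\]
To obtain one open set for all $\ell$, choose $m\ge1$ and a nonzero section
$\tau$ of $\sL^{\otimes m}$. Multiplication by powers of $\tau$ shows that
$\sF(\ell)$ is generated by global sections on
$\{\tau\ne0\}\cap U_{\ell_0}\cap\dots\cap U_{\ell_0+m-1}$ for every
$\ell\ge\ell_0$.\qed

\subsection{An Effective Vanishing Theorem}
We end with a consequence of the ample case of Theorem \ref{thm:red}.
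\begin{theorem}\label{thm:effvan}
  In the situation of Theorem \ref{thm:main}, suppose that $\sL$ is ample. Then
  \[
    H^i\bigl(X,f_*\cO_Y(P)\otimes\sL^{\otimes\ell}\bigr)=0
    \qquad\text{for all }i>0\text{ and }\ell\ge k(n+1)-n.
  \]
  If $j\ge1$ is such that $\sL^{\otimes j}$ is globally generated, then
  $f_*\cO_Y(P)\otimes\sL^{\otimes\ell}$ is globally generated on all of $X$ for
  $\ell\ge k(n+1)+n(j-1)$.
\end{theorem}
\begin{proof}
  By Theorem \ref{thm:red}, the sheaf $\sF(\ell)$ is adjoint for $\ell\ge a_0$,
  so Theorem \ref{thm:van} gives the vanishing. For $\ell\ge a_0+nj$, it
  follows that $\sF(\ell)$ is $0$-regular with respect to $\sL^{\otimes j}$,
  and hence globally generated \cite[Theorem 1.8.5]{Laz04}.
\end{proof}
\begin{remark}
  The range of vanishing is optimal, as the identity map of $\mathbb{P}^n$ with
  $\Delta=0$ and $\sL=\cO(1)$ shows. Vanishing in this range was proved in
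  \cite{PS14} when $\sL$ is also globally generated, and in
  \cite[Theorem 5.3]{DM19} for klt pairs that are log smooth over a smooth base
  and for which $P$ is relatively base point free. The second assertion
  improves Ejiri's bound $\ell\ge k(jn+1)$ \cite[Theorem 3.1]{Eji22}. For
  smooth morphisms of smooth varieties with $\Delta=0$, it was known to Iwai;
  see \cite[Remark 3.2]{Eji22}.
\end{remark}

\end{document}
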